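\documentclass[11pt]{amsart}

\usepackage{amsfonts}
\usepackage{amssymb}

\def\PP{{\mathbf P}}
\def\CC{{\mathbf C}}
\def\OO{{\mathcal O}}
\def\E{\mathcal{E}}
\def\I{\mathcal{I}}
\def\N{\mathcal{N}}

\theoremstyle{plain}
\newtheorem*{introtheorem}{Theorem}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{introcorollary}{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}

\begin{document}

\title[Syzygies on abelian varieties]{\bf Syzygies on abelian varieties: a square root bound
and the borderline case of Lazarsfeld's conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section*{\bf Abstract}

We strengthen both parts of the theorem of Pareschi and Popa on the syzygies of
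the powers of an ample line bundle $A$ on a complex abelian variety. First, for
$k\ge 4$ and with no hypothesis on $A$, the bundle $A^k$ satisfies property
$N_p^r$ as soon as $8p<k(r+1)(r+3)$. This range is independent of the dimension
and is quadratic in $r$, while theirs is linear. Second, we find the exact
hypothesis under which $A^{p+2}$ satisfies $N_p$. For $p\ge 2$ it is the absence
of elliptic curves of degree one, so that all indecomposable principal
polarizations of dimension at least two are allowed. For $p=1$ it is the absence
of a base divisor.

\section{\bf Introduction}

Let $X$ be a complex abelian variety of dimension $g$, and let $L$ be an ample and
globally generated line bundle on $X$. Following Green \cite{green}, we write
$K_{p,q}(L)$ for the space of minimal $p$-th syzygies of degree $p+q$ of
$\bigoplus_n H^0(L^n)$, viewed as a module over ${\rm Sym}\,H^0(L)$. Property
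$N_p^r$, introduced in \cite{pareschi}, asks that
$$K_{i,q}(L)=0\quad\hbox{for all } i\le p \hbox{ and } q\ge r+2,$$
and $N_p^0$ is the usual property $N_p$. Here is what is known about these
properties for powers of an ample line bundle, as far as it concerns us.

\begin{introtheorem}
Let $A$ be an ample line bundle on $X$.
\newline\noindent
(1) (Pareschi \cite{pareschi}) $A^k$ satisfies $N_p^r$ if $(r+1)(k-1)>p+1$. In
particular $A^{p+3}$ satisfies $N_p$, as conjectured by Lazarsfeld.
\newline\noindent
(2) (Pareschi--Popa \cite{pp2}, Theorem 6.2) If $A$ has no base divisor and
$p\ge 1$, the weak inequality $(r+1)(k-1)\ge p+1$ is enough. In particular
$A^{p+2}$ satisfies $N_p$.
\newline\noindent
(3) (Caucci \cite{caucci}, Ito \cite{ito}) Statements (1) and (2) hold in every
characteristic, and extend to criteria in terms of the $\mathbf Q$-twisted ideal
sheaf of a point studied in \cite{jp}.
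\newline\noindent
(4) (Park \cite{park}) For fixed $X$, $A$ and $q\ge 2$ there is a constant $C>0$
such that $K_{p,q}(A^k)=0$ for $p\le Ck^{q-1}$ and $k$ sufficiently large.
\end{introtheorem}

The ranges in (1)--(3) do not depend on the dimension, and they are linear in
$r$. In (4) both the constant and the lower bound for $k$ depend on the variety.
Our first result is a range which is uniform in $(X,A)$ and quadratic in $r$.

\begin{theoremA}
Let $A$ be any ample line bundle on $X$, and let $k\ge 4$. Then $A^k$ satisfies
$N_p^r$ whenever
$$8p<k(r+1)(r+3).$$
\end{theoremA}

\noindent
For $k\ge4$ and $r\ge 5$ this range strictly contains the one in (2), and it needs
no assumption on the base locus. Theorem \ref{sqrt} below is a little more
precise. For example, it shows that $A^4$ satisfies $N_p^r$ for $p<(r+1)^2$,
against $p<3(r+1)$ in (2). By (1) and (2), the degree of a $p$-th syzygy exceeds
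$p$ by at most about $p/(k-1)$. Theorem A replaces this by a square root.

\begin{introcorollary}
For $k\ge 4$, all minimal $p$-th syzygies of $A^k$ have degree at most
$$p+\sqrt{8p/k+1}.$$
\end{introcorollary}

Our second result concerns the hypothesis in (2). That hypothesis excludes all
principal polarizations, and Ito's criterion does not reach them either. We
determine what is really needed.

\begin{theoremB}
Let $A$ be an ample line bundle on $X$.
\newline\noindent
(a) For $p\ge 2$, $A^{p+2}$ satisfies $N_p$ if and only if $X$ contains no elliptic
curve $E$ with $A\cdot E=1$.
\newline\noindent
(b) If there is no such curve, $p\ge2$ and $(r+1)(k-1)\ge p+1$, then $A^k$
satisfies $N_p^r$.
\newline\noindent
(c) $A^3$ satisfies $N_1$ if and only if $A$ has no base divisor. If $A$ is an
indecomposable principal polarization, the ideal of $X$ in the embedding by $A^3$
has exactly $2^g-1$ minimal cubic generators.
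\end{theoremB}

\noindent
On surfaces, statements of type (a) follow from the Reider-type theorem of
Agostini, K\"uronya and Lozovanu \cite{akl}, and the three cubics in (c) are
classical (cf. \cite{barth}). The exceptions in (a) are the pairs which Nakamaye
\cite{nakamaye} characterized by having Seshadri constant one.

Both theorems are vanishing statements for tensor powers of kernel bundles. For
Theorem A we map $X$ to a projective space by $|A^2|$. There Bott's theorem gives
a range which is the \emph{product} of the cohomological degree and the twist, and
generic vanishing shows that the resolution of $X$ is good enough to carry this
range back to $X$. The idea of transferring syzygy bounds from an ambient
projective space through a resolution is taken from work of Green \cite{green},
Bruns--Conca--R\"omer \cite{bcr} and Raicu \cite{raicu}. For Theorem B we start
from the approach of \cite{jp}, \cite{caucci} and \cite{ito}. In the borderline
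case that approach requires $M$-regularity, that is, jump loci of codimension at
least two. We show that with three or more tensor factors the jump loci may be
divisors, provided that they have no abelian components.

We do not expect the range in Theorem A to be optimal, and we do not settle the
conjecture of \cite{pp2} on the $M$-regularity index. The last subsection says
what a sharp form of Theorem A would be.

Section 2 collects the facts we need on kernel bundles. Section 3 contains the
criterion behind Theorem B, and Section 4 the vanishing theorem behind Theorem A.
The results on syzygies are proved in Section 5.

\section{\bf Notation and preliminary facts}

We work over $\CC$. The dual abelian variety is $\hat X$, and $P_\xi$ is the line
bundle corresponding to $\xi\in\hat X$. Multiplication by $n$ is denoted $n_X$,
and its kernel $X_n$. For an ample line bundle $A$, we write
$\phi_A:X\to\hat X$ for the associated isogeny and $B(A)$ for the base locus. An
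\emph{abelian divisor} is a translate of an abelian subvariety of codimension one.

\subsection*{\bf Generic vanishing.}
For a coherent sheaf $F$ on $X$, let
$$V^i(F)=\{\xi\in\hat X~|~H^i(F\otimes P_\xi)\ne0\}.$$
The sheaf $F$ is \emph{GV} if ${\rm codim}\,V^i(F)\ge i$ for all $i>0$. It
\emph{satisfies I.T.(0)} if $V^i(F)$ is empty for all $i>0$. We use two known
results.

\begin{proposition}[\cite{pp3}, Proposition 3.1]\label{tensor}
If $F$ is a locally free GV sheaf and $\E$ satisfies I.T.(0), then $F\otimes\E$
satisfies I.T.(0).
\end{proposition}

\begin{proposition}[Mumford, Kempf; cf. \cite{pp1}, Theorem 2.5]\label{mk}
For ample line bundles $B$ and $B'$ on $X$, the images of the multiplication maps
$$H^0(B\otimes P_\alpha)\otimes H^0(B'\otimes P_{-\alpha})\to H^0(B\otimes B'),
\qquad\alpha\in\hat X,$$
span $H^0(B\otimes B')$.
\end{proposition}

\subsection*{\bf Jump loci of kernel bundles.}
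For a globally generated line bundle $L$, let $M_L$ be the kernel of
$H^0(L)\otimes\OO_X\to L$. The next lemma is an explicit form of the relation
between $M_L$ and the ideal $\I_0$ of the origin found in \cite{jp},
Proposition 8.1.

\begin{lemma}\label{jump}
Let $A$ be ample, $k\ge2$, $n=k-1$ and $L=A^k$. Set
$F_k=n_X^*M_L\otimes A^{kn}$. Then $V^i(F_k)$ is empty for $i\ge2$, and $V^1(F_k)$
is a translate of $-k\,\phi_A(B(A))$. In particular $F_k$ is GV.
\end{lemma}

\begin{proof}
The bundle $F_k$ is the kernel of a surjection between sums of ample line bundles.
This gives the first assertion. If $\Gamma\subset X\times X$ is the graph of
$n_X$, pushing forward to the first factor shows that
$$H^1(F_k\otimes P_\xi)\cong
H^1\bigl(\I_\Gamma\otimes((A^{kn}\otimes P_\xi)\boxtimes L)\bigr).$$
Consider the isogeny $\psi(x,y)=(x+y,\,y-nx)$ of $X\times X$. We have
$\I_\Gamma=\psi^*(\OO_X\boxtimes\I_0)$, and the identity of quadratic forms
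$$n(x+y)^2+(y-nx)^2=knx^2+ky^2$$
shows that
$A^{kn}\boxtimes L\cong\psi^*((A^n\otimes P_{\beta_0})\boxtimes(A\otimes P_{\gamma_0}))$
for some $\beta_0,\gamma_0\in\hat X$. The dual isogeny is
$(\beta,\gamma)\mapsto(\beta-n\gamma,\beta+\gamma)$. Its fiber over $(\xi,0)$
consists of the pairs $(-\gamma,\gamma)$ with $k\gamma=-\xi$. By the projection
and K\"unneth formulas,
$$H^1(F_k\otimes P_\xi)\cong\bigoplus_{k\gamma=-\xi}
H^0(A^n\otimes P_{\beta_0-\gamma})\otimes H^1(\I_0\otimes A\otimes P_{\gamma_0+\gamma}).$$
The first factor is never zero. The second is non-zero exactly when
$\gamma_0+\gamma\in\phi_A(B(A))$.
\end{proof}

\noindent
Note that for all integers $N\ge0$ and $x$ there is $\eta\in\hat X$ such that
\begin{equation}\label{pullback}
n_X^*(M_L^{\otimes N}\otimes A^x)\cong F_k^{\otimes N}\otimes A^{n(xn-kN)}\otimes P_\eta .
\end{equation}
A vector bundle satisfies I.T.(0) if its pullback by an isogeny does, since it is a
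direct summand of the pushforward of its pullback. So Proposition \ref{tensor}
recovers the vanishing of \cite{pareschi} and \cite{caucci}:

\begin{corollary}\label{linear}
If $k\ge2$ and $x(k-1)>kN$, then $M_{A^k}^{\otimes N}\otimes A^x$ satisfies I.T.(0).
\end{corollary}

\section{\bf A cohomological criterion for tensor powers}

When $x(k-1)=kN$, no ample twist is left in (\ref{pullback}). The vanishing must
then come from the tensor power itself.

\begin{theorem}\label{criterion}
Let $F$ be a locally free sheaf on $X$ such that
\newline\noindent
(1) $V^i(F)$ is empty for $i\ge2$;
\newline\noindent
(2) $V^1(F)$ is a proper subset of $\hat X$ containing no abelian divisor.
\newline\noindent
Then $F^{\otimes N}$ satisfies I.T.(0) for all $N\ge3$.
\end{theorem}

\noindent
Let $\sigma:\hat X^N\to\hat X$ be the sum map. The hypothesis $N\ge 3$ enters
through the following dimension count.

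\begin{lemma}\label{fibers}
Let $Z\subset\hat X$ be a proper closed subset containing no abelian divisor, and
let $N\ge3$. Then $Z^N$ meets every fiber $T$ of $\sigma$ in codimension at least
$N$ in $T$.
\end{lemma}

\begin{proof}
Let $T=\sigma^{-1}(\xi)$, which has dimension $(N-1)g$. If the statement fails,
there are irreducible components $Z_1,\dots,Z_N$ of $Z$ such that
$W=T\cap(Z_1\times\dots\times Z_N)$ has dimension at least $(N-1)(g-1)$.
Forgetting any one coordinate is a closed embedding of $W$ in the product of the
other $Z_i$. Hence all the $Z_i$ are divisors, and $W$ maps onto
$Z_1\times\dots\times Z_{N-1}$. This means that
$$Z_1+\dots+Z_{N-1}\subset\xi-Z_N.$$
As $N\ge3$, the irreducible variety $Z_1+Z_2$ has dimension $g-1$. Translate $Z_1$
and $Z_2$ so that both contain the origin. Then $Z_1=Z_1+Z_2=Z_2$, so $Z_1+z=Z_1$
for all $z\in Z_1$. Thus $Z_1$ is an abelian subvariety, a contradiction.
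\end{proof}

\begin{proof}[Proof of Theorem \ref{criterion}]
Let ${\bf R}\hat{\mathcal S}$ be the Fourier--Mukai functor, and set
$G={\bf R}\hat{\mathcal S}(F^\vee)[g]$. By base change and Serre duality, the
derived fiber of $G$ at $\xi$ has cohomology $H^i(F\otimes P_{-\xi})^\vee$ in
degree $-i$. By (1), $G$ is locally a complex $E_1\to E_0$ of free modules in
degrees $-1$ and $0$. Outside $Z=-V^1(F)$ it is a locally free sheaf. In
particular $E_1\to E_0$ is injective, so $G$ is a sheaf.

The Fourier--Mukai functor exchanges tensor and Pontrjagin products
(\cite{mukai}, (3.7)):
$${\bf R}\hat{\mathcal S}\bigl((F^\vee)^{\otimes N}\bigr)[g]\cong
{\bf R}\sigma_*(G^{\boxtimes N}).$$
Fix $\xi\in\hat X$, and let $K$ be the derived restriction of $G^{\boxtimes N}$ to
$T=\sigma^{-1}(\xi)$. Since $\sigma$ is flat, base change and duality give
$$H^i(F^{\otimes N}\otimes P_{-\xi})^\vee\cong{\mathbf H}^{-i}(T,K).$$
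It is therefore enough to prove that $K$ has no cohomology sheaves in negative
degrees.

Let $(z_1,\dots,z_N)\in T$ be a point with $z_j\notin Z$ for some $j$. Identify $T$
with $\hat X^{N-1}$ by the other coordinates. Near this point $K$ is a direct sum
of copies of $G^{\boxtimes(N-1)}$, which is a sheaf. Hence the cohomology of $K$ in
negative degrees is supported on $T\cap Z^N$. Suppose it is non-zero, and localize
at a generic point of its support. By Lemma \ref{fibers} we obtain a regular local
ring of dimension at least $N$. Over this ring $K$ is a complex of finite free
modules in degrees $-N,\dots,0$, whose cohomology in negative degrees has finite
length. The acyclicity lemma of Peskine and Szpiro (\cite{eisenbud}, Lemma 20.11)
says that this cohomology vanishes, a contradiction.
\end{proof}

\begin{corollary}\label{border}
Let $A$ be an ample line bundle such that $B(A)$ contains no abelian divisor, and
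let $L=A^k$ with $k\ge2$. If $N=h(k-1)\ge3$, then $M_L^{\otimes N}\otimes L^h$
satisfies I.T.(0).
\end{corollary}

\begin{proof}
The components of the preimage of an abelian divisor under an isogeny are abelian
divisors. So by Lemma \ref{jump}, Theorem \ref{criterion} applies to $F_k$. Now use
(\ref{pullback}) with $x=hk$.
\end{proof}

\section{\bf Higher cohomology of kernel bundles}

This section is devoted to the following vanishing theorem.

\begin{theorem}\label{higher}
Let $A$ be ample and $k\ge4$, and let $\E$ be a locally free sheaf satisfying
I.T.(0). Let $a\ge1$ and $e\ge0$ be integers. If $0\le N<a(a+e+1)$, then
$$H^a(M_{A^k}^{\otimes N}\otimes\E\otimes A^{2e+2})=0.$$
\end{theorem}

\noindent
We first prove a statement on modules over a polynomial ring. It yields the case
$k=4$, and larger $k$ will follow by semicontinuity.

\subsection*{\bf Modules over a polynomial ring.}
Let $U$ be a vector space of dimension at least $2$, and $S={\rm Sym}\,U$. Let $C$
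be the complex of graded $S$-modules
$$U\otimes U\otimes S\longrightarrow S(2),$$
given by multiplication and placed in cohomological degrees $0$ and $1$. For a
graded $S$-module $R$, let $C_N(R,e)$ be the part of internal degree $e$ of
$R\otimes_SC^{\otimes N}$. It is a complex of vector spaces whose term in degree
$j$ is a sum of copies of $R_{e+2j}$, and it is an exact functor of $R$. For
$N\ge1$ the last tensor factor gives an exact sequence of complexes
\begin{equation}\label{cone}
0\to C_{N-1}(R,e+2)[-1]\to C_N(R,e)\to U\otimes U\otimes C_{N-1}(R,e)\to0 .
\end{equation}

\begin{lemma}\label{bott}
Let $a\ge1$, $e\ge0$ and $N<a(a+e+1)$. Then $H^{a+i}(C_N(S,e'))=0$ for all $i\ge0$
and all $e'\ge e-2i$.
\end{lemma}

\begin{proof}
Assume first that $i=0$, so that $e'\ge e\ge 0$. On $\PP={\rm Proj}\,S$ let $M$ be
the kernel of $U\otimes\OO\to\OO(1)$, and let $Q$ be the kernel of
$U\otimes U\otimes\OO\to\OO(2)$. The sheafification of $C^{\otimes N}(e')$ is a
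resolution of $Q^{\otimes N}(e')$ by sheaves without higher cohomology. Hence
$H^a(C_N(S,e'))=H^a(\PP,Q^{\otimes N}(e'))$. The exact sequence
$$0\to M\otimes U\to Q\to M(1)\to0$$
gives a filtration of $Q^{\otimes N}(e')$ whose quotients are sums of bundles
$M^{\otimes N}(t)$ with $t\ge e$. These in turn are sums of twisted Schur powers
${\mathbf S}_\lambda M(t)$, where $\lambda$ is a partition of $N$. By Bott's
theorem (\cite{weyman}, Corollary 4.1.9), $H^a({\mathbf S}_\lambda M(t))$ can be
non-zero only if the sequence
$$(\lambda_1-1,\dots,\lambda_a-1,\ t+a,\ \lambda_{a+1},\dots)$$
is non-increasing. This forces $N\ge a\lambda_a\ge a(a+t+1)$, contrary to the
hypothesis.

For $i\ge1$ we use induction on $N$. If $N=0$, the complex is concentrated in
degree $0$. If $N\ge1$, then by (\ref{cone}) it suffices that
$H^{a+i-1}(C_{N-1}(S,e'+2))$ and $H^{a+i}(C_{N-1}(S,e'))$ vanish. Both are cases of
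the lemma for $N-1$, because $e'+2\ge e-2(i-1)$.
\end{proof}

\begin{proposition}\label{modules}
Let $R$ be a finitely generated graded $S$-module such that
${\rm Tor}_i^S(R,\CC)$ vanishes in degrees $>2i$, for all $i\ge 0$. If $a\ge1$,
$e\ge0$ and $N<a(a+e+1)$, then $H^a(C_N(R,e))=0$.
\end{proposition}

\begin{proof}
Let $E_\bullet$ be the minimal free resolution of $R$. Since $C_N(-,e)$ is exact,
it is enough to show that $H^{a+i}(C_N(E_i,e))=0$ for all $i\ge0$. The module $E_i$
is a sum of modules $S(-t)$ with $t\le2i$, and $C_N(S(-t),e)=C_N(S,e-t)$. So Lemma
\ref{bott} applies.
\end{proof}

\subsection*{\bf Proof of Theorem \ref{higher} for $k=4$.}
Set $H=A^2$, $U=H^0(H)$ and $S={\rm Sym}\,U$. As $H$ is ample and globally
generated,
$$R=\bigoplus_{n\ge0}R_n,\qquad R_n=H^0(\E\otimes H^{n+1}),$$
is a finitely generated $S$-module. For $q\ge1$, the Koszul complex and the exact
sequence
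$$0\to\Lambda^{i+1}M_H\to\Lambda^{i+1}U\otimes\OO_X\to\Lambda^iM_H\otimes H\to0$$
give an injection
$${\rm Tor}_i^S(R,\CC)_{i+q}\hookrightarrow H^1(\Lambda^{i+1}M_H\otimes\E\otimes H^q).$$
The bundle on the right is a direct summand of
$(M_H\otimes H)^{\otimes(i+1)}\otimes\E\otimes H^{q-i-1}$. Now $M_H\otimes H$ is
the bundle $F_2$ of Lemma \ref{jump}, so it is GV. By Proposition \ref{tensor} the
$H^1$ vanishes for $q\ge i+1$. Thus $R$ satisfies the hypothesis of Proposition
\ref{modules}.

Let $Q_X$ be the kernel of the surjection $U\otimes U\otimes\OO_X\to A^4$. The
bundles $\E\otimes H^{e+1+2j}$, $j\ge0$, have no higher cohomology. Therefore
$$H^a(Q_X^{\otimes N'}\otimes\E\otimes A^{2e+2})=H^a(C_{N'}(R,e))=0
\quad\hbox{for all }N'\le N.$$
Let $V'\subset H^0(A^4)$ be the image of $U\otimes U$, and let $M'$ be the kernel
of $V'\otimes\OO_X\to A^4$. Then $M'$ is a direct summand of $Q_X$, and it is a
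subbundle of $M_{A^4}$ with trivial quotient. Hence $M_{A^4}^{\otimes N}$ has a
filtration whose quotients are sums of direct summands of the bundles
$Q_X^{\otimes N'}$, $N'\le N$. The result follows. \qed

\subsection*{\bf Proof of Theorem \ref{higher} for $k\ge5$.}
Set $L=A^k$. For $\alpha\in\hat X$ write $M_\alpha=M_{A^4\otimes P_\alpha}$ and
$W_\alpha=H^0(A^{k-4}\otimes P_{-\alpha})$. For
$\underline\alpha=(\alpha_1,\dots,\alpha_m)\in\hat X^m$, consider the natural map
$$\mu_{\underline\alpha}:\bigoplus_{t=1}^mW_{\alpha_t}\otimes A^4\otimes P_{\alpha_t}
\longrightarrow L .$$
Let $\Omega\subset\hat X^m$ be the set of $\underline\alpha$ such that
$\mu_{\underline\alpha}\otimes P_\xi$ is surjective on global sections for every
$\xi\in\hat X$. Failure of surjectivity is a closed condition on
$(\underline\alpha,\xi)$, so $\Omega$ is open. By Proposition \ref{mk}, any given
$\xi$ can be removed from the failure locus of $\underline\alpha$ by appending
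finitely many entries to $\underline\alpha$. Since $\hat X$ is noetherian, we can
fix $m$ such that $\Omega$ is non-empty.

Let $\underline\alpha\in\Omega$. Then $\mu_{\underline\alpha}$ is surjective, and
its kernel $K_{\underline\alpha}$ is locally free and satisfies I.T.(0). The map
$$\bigoplus_tW_{\alpha_t}\otimes H^0(A^4\otimes P_{\alpha_t})\to H^0(L)$$
is surjective too. If $\widetilde M_{\underline\alpha}$ denotes the kernel of the
corresponding evaluation map to $L$, it follows that $M_L$ is a direct summand of
$\widetilde M_{\underline\alpha}$. Moreover there is an exact sequence
$$0\to\bigoplus_tW_{\alpha_t}\otimes M_{\alpha_t}\to\widetilde M_{\underline\alpha}
\to K_{\underline\alpha}\to0 .$$

We choose a separate point $\underline\alpha^j\in\Omega$ for each of the $N$
tensor factors. Then $M_L^{\otimes N}$ is a direct summand of
$\bigotimes_j\widetilde M_{\underline\alpha^j}$. So it suffices to find a choice
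for which
\begin{equation}\label{pieces}
H^a\Bigl(\bigotimes_{j\in I}M_{\alpha^j_{t_j}}\otimes
\bigotimes_{j\notin I}K_{\underline\alpha^j}\otimes\E\otimes A^{2e+2}\Bigr)=0
\end{equation}
for all $I\subset\{1,\dots,N\}$ and all indices $(t_j)_{j\in I}$. By
semicontinuity these are finitely many open conditions on the irreducible variety
$\Omega^N$. It remains to see that each of them holds somewhere.

Fix $I$ and $(t_j)$, and fix any $\underline\alpha^j\in\Omega$ for $j\notin I$.
The bundle $\bigotimes_{j\notin I}K_{\underline\alpha^j}\otimes\E$ satisfies
I.T.(0) by Proposition \ref{tensor}. By the case $k=4$, the vanishing
(\ref{pieces}) holds when $\alpha^j_{t_j}=0$ for all $j\in I$. The bundles
$M_\alpha$ form a flat family over all of $\hat X$. Hence (\ref{pieces}) holds on a
non-empty open subset of $(\hat X^m)^I$, and this subset meets $\Omega^I$. \qed

\section{\bf Equations and syzygies for powers of an ample line bundle}

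We now prove the results announced in the Introduction. The precise form of
Theorem A is:

\begin{theorem}\label{sqrt}
Let $A$ be an ample line bundle on $X$ and let $k\ge4$.
\newline\noindent
(a) Write $r+2=a+b$ with $a,b\ge1$. If $p<a\,(a-2+\lceil bk/2\rceil)$, then $A^k$
satisfies $N_p^r$.
\newline\noindent
(b) If $8p<k(r+1)(r+3)$, then $A^k$ satisfies $N_p^r$.
\end{theorem}

\noindent
The bound $p<(r+1)^2$ for $A^4$ is the case $a=r+1$, $b=1$. Part (b) shows that
$K_{p,q}(A^k)\ne0$ implies $k(q^2-1)\le8p$, which is the Corollary in the
Introduction.

\subsection*{\bf Koszul cohomology and products.}
Let $L$ be ample and globally generated. Its positive powers have no higher
cohomology, so the exterior powers of the sequence defining $M_L$ give the standard
isomorphisms (cf. \cite{park}, Proposition 2.1 and its proof)
\begin{equation}\label{koszul}
K_{p,q}(L)\cong H^a(\Lambda^{p+a}M_L\otimes L^{q-a}),\qquad1\le a\le q-1 .
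\end{equation}
To prove vanishing we may replace the exterior power by the tensor power, of which
it is a direct summand. For non-vanishing we use the following remark.

\begin{lemma}\label{retract}
Let $L=L_1\boxtimes L_2$ on $X_1\times X_2$, with $L_1$ and $L_2$ ample and globally
generated. Then $K_{p,q}(L_1)$ is a direct summand of $K_{p,q}(L)$.
\end{lemma}

\begin{proof}
Choose $y\in X_2$ and $t\in H^0(L_2)$ with $t(y)\ne0$. The maps
$s\mapsto s\boxtimes t^n$ on $H^0(L_1^n)$, and restriction to $X_1\times\{y\}$, are
homomorphisms of section rings whose composition is the identity. They induce maps
of Koszul complexes with the same property.
\end{proof}

We also need the Decomposition Theorem (\cite{bl}, Theorem 4.3.1). It states that
every pair $(X,A)$ with $A$ ample is a product
\begin{equation}\label{decomposition}
(Y,A_Y)\times(Y_1,\Theta_1)\times\dots\times(Y_s,\Theta_s),
\end{equation}
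where $A_Y$ has no base divisor and each $\Theta_i$ is an irreducible divisor
defining a principal polarization. Here $Y$ may be a point and $s$ may be zero. The
divisorial components of $B(A)$ are the preimages of the $\Theta_i$.

\subsection*{\bf Proof of Theorem \ref{sqrt}.}
(a) Set $L=A^k$ and $e=\lceil bk/2\rceil-2$. Then $e\ge0$ and $2e+2<bk$. Let
$i\le p$ and $q\ge a+b$. The line bundle $\E=L^{q-a}\otimes A^{-2e-2}$ is ample,
and by hypothesis $i+a<a(a+e+1)$. Theorem \ref{higher} gives
$H^a(M_L^{\otimes(i+a)}\otimes L^{q-a})=0$. Hence $K_{i,q}(L)=0$ by (\ref{koszul}).

\noindent
(b) For $r\ge1$, take $a=\lceil(r+2)/2\rceil\ge2$ and $b=\lfloor(r+2)/2\rfloor$.
Then
$$a\,(a-2+\lceil bk/2\rceil)\ge abk/2\ge k(r+1)(r+3)/8,$$
and (a) applies. For $r=0$ we have $p<3k/8\le k-2$, and the statement follows from
Corollary \ref{linear} and (\ref{koszul}) with $a=1$. \qed

\subsection*{\bf Proof of Theorem B, parts (a) and (b).}
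Assume that $X$ contains no elliptic curve of $A$-degree one. An abelian divisor is
ample only on a curve. So if $B(A)$ contained an abelian divisor, one of the
factors $Y_i$ in (\ref{decomposition}) would be an elliptic curve of degree one.
Hence Corollary \ref{border} applies to $A$.

Let $L=A^k$, with $p\ge2$ and $(r+1)(k-1)\ge p+1$. By (\ref{koszul}) it suffices to
show that
$$H^1(M_L^{\otimes(i+1)}\otimes L^h)=0\quad\hbox{for }i\le p\hbox{ and }h\ge r+1 .$$
If $h(k-1)>i+1$, this is Corollary \ref{linear}. Otherwise $h(k-1)=i+1=p+1\ge3$,
and it is Corollary \ref{border}. This proves (b) and one implication of (a).

Conversely, let $E\subset X$ be an elliptic curve through the origin with
$A\cdot E=1$. The composition of $\phi_A$ with the projection $\hat X\to\hat E$
restricts to an isomorphism on $E$. If $Y$ is its kernel, then $X\cong E\times Y$,
and $A\cong A_{|E}\boxtimes A_{|Y}$ by the see-saw principle. The bundle
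$L_1=A_{|E}^{p+2}$ has degree $p+2$, so $\Lambda^{p+1}M_{L_1}\cong L_1^{-1}$. Thus
$K_{p,2}(L_1)\cong H^1(\OO_E)\ne0$, and $A^{p+2}$ fails $N_p$ by Lemma
\ref{retract}. \qed

\subsection*{\bf Proof of Theorem B, part (c).}
If $A$ has no base divisor, then $A^3$ satisfies $N_1$ by \cite{pp2}, Theorem 6.2.
In any case $A^3$ is projectively normal, so $K_{1,2}(A^3)$ is the space of minimal
cubic generators of the ideal. In view of (\ref{decomposition}) and Lemma
\ref{retract}, it remains to prove:

\medskip\noindent
\emph{Claim. If $\Theta$ is an irreducible divisor defining a principal
polarization on $X$, and $L=\OO_X(3\Theta)$, then $\dim K_{1,2}(L)=2^g-1$.}

\medskip\noindent
After a translation, $\Theta$ is the divisor of the even Riemann theta function
$\theta$. Let $\I_{0j}$ be the ideal of $\{x_0=x_j\}$ in $X^3$. By (\ref{koszul}),
$K_{1,2}(L)$ is the part of
$$H^1(M_L^{\otimes2}\otimes L)\cong H^1(X^3,\I_{01}\I_{02}\otimes L^{\boxtimes3})$$
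on which the exchange of $x_1$ and $x_2$ acts by $-1$. Consider the isogeny
$$\psi(x_0,x_1,x_2)=(x_0+x_1+x_2,\ y_1,\ y_2),\qquad y_j=x_j-x_0,$$
whose kernel is the diagonal copy of $X_3$. Let $\N$ be the line bundle on $X^2$
defined by $\theta(y_1)\theta(y_2)\theta(y_1-y_2)$. The identity
$$3(x_0^2+x_1^2+x_2^2)=(x_0+x_1+x_2)^2+y_1^2+y_2^2+(y_1-y_2)^2$$
shows that $L^{\boxtimes3}$ and $\psi^*(\OO_X(\Theta)\boxtimes\N)$ have the same
factor of automorphy. Identifying $X$ with $\hat X$ by the polarization, we have
$\psi_*\OO=\bigoplus_{c\in X_3}P_{-c}\boxtimes P_c\boxtimes P_c$. Since
$h^0(\OO_X(\Theta)\otimes P_{-c})=1$, we obtain
$$H^1(M_L^{\otimes2}\otimes L)\cong\bigoplus_{c\in X_3}{\rm coker}\,\rho_c,
\qquad\rho_c:H^0(X^2,\N_c)\to H^0(D,\N_{c|D}).$$
Here $\N_c=\N\otimes(P_c\boxtimes P_c)$, $D$ is the union of the two axes of $X^2$,
and $\rho_c$ is restriction. The target of $\rho_c$ consists of the pairs of
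sections of $\OO_X(2\Theta)\otimes P_c$ which agree at the origin. On the summand
with $c=0$, the involution acts on theta functions by exchanging $y_1$ and $y_2$.

We lift $c$ to $\CC^g$ and use the following sections of $\N_c$:
$$f_z(y_1,y_2)=\theta(y_1+z)\,\theta(y_2+2c-z)\,\theta(y_1-y_2+c-z),\qquad z\in\CC^g .$$
We also use the addition formula
$\theta(u+v)\theta(u-v)=\sum_\epsilon\vartheta_\epsilon(u)\vartheta_\epsilon(v)$,
in which the $\vartheta_\epsilon$ form a basis of $H^0(\OO_X(2\Theta))$.

\smallskip\noindent
\emph{The case $c\ne0$.} If $\theta(z)=0$, then $f_z$ vanishes on the axis $y_1=0$,
and
$$f_z(y,0)=\theta(2c-z)\sum_\epsilon\vartheta_\epsilon(y+c/2)\,\vartheta_\epsilon(z-c/2).$$
The divisor $\Theta$ is irreducible and is not invariant under the non-zero
translation by $2c$. So $\theta(2c-z)\ne0$ for general $z\in\Theta$. Hence the
linear forms which kill all these $f_z(y,0)$ correspond to the linear combinations
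of the $\vartheta_\epsilon(z-c/2)$ which vanish on $\Theta$. Such combinations form
the space of sections of a principal polarization, which has dimension one.
Therefore the $f_z(y,0)$ with $z\in\Theta$ span a hyperplane, necessarily that of
the sections vanishing at $0$. By symmetry the same holds on the other axis.
Finally $f_z(0,0)\ne0$ for general $z\in\CC^g$. So $\rho_c$ is surjective.

\smallskip\noindent
\emph{The case $c=0$.} The kernel of $\phi_\N$ is $\{(t,-t)~|~t\in X_3\}$, and
pulling back by the translation $(t,-t)$ takes the divisor of $f_z$ to that of
$f_{z+t}$. The theta group of $\N$ acts irreducibly on $H^0(\N)$, so the $f_z$ span
this space. Moreover
$$f_z(y,0)=f_z(0,y)=\theta(z)\theta(y+z)\theta(y-z),$$
and by the addition formula these functions span $H^0(\OO_X(2\Theta))$. The image
of $\rho_0$ is thus the space of pairs $(s,s)$, of dimension $2^g$, inside a space
of dimension $2^{g+1}-1$. The cokernel has dimension $2^g-1$, and the exchange of
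the axes acts on it by $-1$. This proves the Claim. \qed

\subsection*{\bf A question on the optimal range.}
Theorem B is optimal for property $N_p$ at the exponent $p+2$, but there is room
left in Theorem A. Let $A$ be a principal polarization in dimension $q-1$, and
$L=A^k$. Then $M_L$ has rank $k^{q-1}-1$ and determinant $L^{-1}$, so
(\ref{koszul}) with $a=q-1$ gives
$$K_{p,q}(L)\cong H^{q-1}(\OO_X)\ne0\qquad\hbox{for }p=k^{q-1}-q .$$
By Lemma \ref{retract}, such examples exist in every dimension $g\ge q-1$.

\begin{question}
Is $K_{p,q}(A^k)=0$ for every ample line bundle $A$ on a complex abelian variety,
all $k,q\ge2$ and all $p<k^{q-1}-q$?
\end{question}

For $q=2$ this is Pareschi's theorem, and Park's theorem gives the right order of
growth in $k$ on a fixed variety. Uniformly in $(X,A)$, we obtain only the range
$8p<k(q^2-1)$. The exponents $k=2,3$ also lie outside the method of Section 4,
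which needs $A^k$ to contain the square of a globally generated ample line bundle.

\end{document}
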